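\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\bit}{bit}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\title{Distance Approximation Can Be Exponentially Harder\\ than Testing for Ordered Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fiat and Ron asked whether testing and distance approximation in the adjacency-matrix model always have polynomially related query complexities. Carenini and Seth recently proved that they do for properties closed under isomorphism. We show that the answer is negative once the vertices are ordered, even for properties defined by finitely many forbidden induced subgraphs.

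We construct such a property that has a one-sided error tester making $\poly(1/\eps)$ queries, while approximating the distance to it takes $2^{\Omega(1/\sqrt{\eps})}$ queries. The lower bound holds for all large graphs, and even for distinguishing distance greater than $\eps$ from distance $2^{-\Omega(1/\sqrt\eps)}$. It also holds for non-adaptive testers, so adaptivity gives an exponential saving, whereas for unordered graphs the saving is at most quadratic. For general hereditary properties of ordered graphs, we show that polynomial testability implies no particular bound at all on the complexity of distance approximation.
\end{abstract}

\section{Introduction}

Let $\Delta(G,\calP)$ be the least number of adjacencies that must be changed in an $n$-vertex graph $G$ to obtain a graph with property $\calP$, divided by $n^2$. A \emph{tester} distinguishes $G\in\calP$ from $\Delta(G,\calP)>\eps$. A \emph{distance-approximation algorithm} estimates $\Delta(G,\calP)$ to within $\eps$. Both query entries of the adjacency matrix~\cite{GGR} and must succeed with probability at least $2/3$. The second task, introduced in~\cite{PRR}, is at least as hard as the first. This paper is about how much harder it can be.

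\paragraph{Unordered graphs.}
Fischer and Newman~\cite{FN} proved that an isomorphism-invariant property that can be tested with a number of queries independent of $n$ also has a distance-approximation algorithm of this kind. Their transformation has an enormous cost. Fiat and Ron~\cite{FR} obtained polynomial distance approximation for most of the properties then known to be polynomially testable, and asked whether the two complexities are always polynomially related. Following improved general bounds in~\cite{HKLLS,GKS}, Carenini and Seth~\cite{CS} proved that they are.

\paragraph{Ordered graphs.}
In an \emph{ordered graph} the vertex set is $[n]$ with its natural order, and induced subgraphs inherit this order. The queries and the distance are as before. If arbitrary properties of ordered graphs are allowed, then one is testing arbitrary properties of strings, where Fischer and Fortnow~\cite{FF} separated the two tasks. The theory therefore concentrates on \emph{hereditary} properties, those closed under taking induced subgraphs.

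For these, the qualitative picture is the same as without an order. Alon, Ben-Eliezer and Fischer~\cite{ABF} showed that every hereditary property of ordered graphs can be tested with a number of queries that is independent of $n$. Ben-Eliezer and Fischer~\cite{BF} showed that the same is true of distance approximation. Thus the question of Fiat and Ron applies to this class verbatim. To our knowledge, no superpolynomial gap was known for it.

\subsection{Our results}

\subsubsection{Finitely many forbidden subgraphs}

Our main result answers the question negatively, already for properties with a finite description.

\begin{theorem}\label{thm:main}
There are a finite family $\calH$ of ordered graphs and a constant $c>0$ such that the property $\calP$ of being induced $\calH$-free satisfies the following.
\begin{enumerate}
\item\label{it:test} $\calP$ has a one-sided error tester with query complexity $\poly(1/\eps)$.
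\item\label{it:tol} For every sufficiently small $\eps$ and every $n\ge 2^{1/\sqrt\eps}$, distinguishing $\Delta(G,\calP)\le 2^{-c/\sqrt\eps}$ from $\Delta(G,\calP)>\eps$ requires $2^{c/\sqrt\eps}$ queries. In particular, distance approximation requires $2^{\Omega(1/\sqrt\eps)}$ queries.
\item\label{it:nonad} For the same $\eps$ and $n$, every non-adaptive tester for $\calP$ makes at least $2^{c/\sqrt\eps}$ queries.
\end{enumerate}
Both lower bounds allow two-sided error, and the first allows adaptive queries.
\end{theorem}

Any $q$ adaptive queries can be simulated by $2^q$ non-adaptive ones. Hence the gap between Items~\ref{it:test} and~\ref{it:nonad} is as large as possible, up to the polynomial in the exponent. For unordered graphs the gap is at most quadratic, by the theorem of Goldreich and Trevisan~\cite{GT}.

Item~\ref{it:nonad} applies in particular to the tester that inspects a random induced subgraph. So $\calP$ is polynomially testable with one-sided error although it has no polynomial removal lemma. By~\cite{GT}, this too is impossible for unordered graphs.

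\subsubsection{General hereditary properties}

With infinitely many forbidden subgraphs, the gap can be arbitrary.

\begin{theorem}\label{thm:arb}
For every non-increasing function $f:(0,1)\to\mathbb N$ there is a hereditary property of ordered graphs that has a tester with query complexity $\poly(1/\eps)$, but for which distance approximation requires at least $f(\eps)$ queries for every sufficiently small $\eps$.
\end{theorem}

Theorem~\ref{thm:arb} is much easier than Theorem~\ref{thm:main}. Its hard instances exist only for particular values of $n$ that depend on $\eps$, and its property treats those values specially.

\subsection{Discussion: proofs that cannot be deleted}

The idea of Fischer and Fortnow~\cite{FF} is to attach a proof to the input, in a part that contributes almost nothing to the distance. A tester may insist on a correct proof. A distance-approximation algorithm must also handle inputs in which the proof has been erased.

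A hereditary property resists this idea in two ways. First, deleting the vertices that hold the proof must preserve the property. Second, deleting other vertices moves the proof, so the tester cannot be told where it is.

We store the proof in a sparse set of adjacencies between the data vertices themselves. The data are two binary trees of depth $L$ with colored leaves. Each tree is written along the vertex order as a sequence of nested brackets. The proof is an isomorphism between the trees, recorded by edges between corresponding nodes. Forbidden subgraphs of constant size express that if two nodes correspond, then so do their children, in one of the two possible ways. The edges between the roots are too numerous to erase, and they force the rest of the proof to exist. Yet the edges in the lower half of the trees are exponentially sparse.

Most of the work lies in the tester. It must be correct on every input, including those that look nothing like a pair of trees. We define a random process that repairs an arbitrary graph by sampling inside nested intervals. The process is exponentially large, but its effect on one pair of vertices can be computed with polynomially many queries. We show that, up to a small error probability, whenever it changes a pair these queries reveal a forbidden subgraph.

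We do not determine the largest possible gap for a finite forbidden family. We also do not know whether a single forbidden ordered graph can give a superpolynomial gap.

\subsection{Other related work}

Polynomial removal lemmas in ordered structures were studied in~\cite{AB,GTo}. Recent work~\cite{OAI,Wang} shows that polynomial removal fails for ordered binary matrices. Theorem~\ref{thm:main} shows that, for ordered graphs, such a failure is compatible with polynomial query complexity. Goldreich and Wigderson~\cite{GW} used robustly self-ordered graphs to transfer the separation of~\cite{FF} to the bounded-degree model. Our use of a rigid random graph to encode vertex labels is a standard device of a similar kind.

\section{Preliminaries}\label{sec:prel}

A \emph{labeled graph} is an ordered graph in which every vertex has a label from a fixed finite set $\Lambda$. Labels can be queried. The distance between two labeled graphs on $[n]$ is the number of pairs on which they differ divided by $n^2$, plus the number of labels on which they differ divided by $n$. A \emph{biclique graph} is a graph all of whose components are complete bipartite or single vertices. Its components with at least one edge are its \emph{blocks}. All samples are drawn with repetition.

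We use two facts about sampling.

\begin{claim}\label{clm:bracket}
Let the elements of a set $C\subseteq[n]$ be divided into at most $\tau$ types, and let $z_0,\dots,z_t$ be independent samples from a distribution on $[n]$. With probability at least $1-2\tau/(t+1)$, either $z_0\notin C$, or there are $i,j\ge1$ such that $z_i,z_j\in C$ have the type of $z_0$ and $z_i\le z_0\le z_j$.
\end{claim}

\begin{proof}
At most $2\tau$ of the $t+1$ indices hold a strict minimum or a strict maximum among the samples of their type. The indices are exchangeable.
\end{proof}

\begin{claim}\label{clm:cycle}
Let $H$ be a bipartite graph on a subset of $[n]$. Draw $x$, $y$ and a sample $S$ of $s$ vertices uniformly and independently from $[n]$. The following event has probability at most $2/(s+1)$: the subgraph of $H$ induced by $S\cup\{x,y\}$ is a biclique graph, $xy$ is an edge of $H$, and $H$ has no walk $x,y_0,x_0,y$ with $x_0,y_0\in S$.
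\end{claim}

\begin{proof}
Consider the graph that $H$ induces on the $s+2$ sample indices. If it is a biclique graph, then every edge that lies in no four-cycle belongs to a star component, and there are fewer than $s+2$ such edges. By exchangeability the probability is at most $(s+2)/\binom{s+2}{2}$.
\end{proof}

We also use two results about unordered graphs.

\begin{theorem}[Gishboliner and Shapira~\cite{GS}]\label{thm:GS}
Suppose that a finite family of graphs contains a bipartite graph, a co-bipartite graph and a split graph. If $G$ is $\eps$-far from having no induced member of the family, then a random set of $\poly(1/\eps)$ vertices contains an induced member with probability at least $9/10$.
\end{theorem}

A \emph{blow-up} of a graph $H$ replaces its vertices by independent sets, possibly empty, and its edges by complete bipartite graphs. The next statement is a special case of the covering framework of Fiat and Ron.

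\begin{theorem}[Fiat and Ron~\cite{FR}]\label{thm:FR}
Let $H_1,\dots,H_r$ have at most $k$ vertices each. Suppose that all their blow-ups have property $\calP$, and that every graph in $\calP$ is within distance $\eps/2$ of a blow-up of some $H_i$. Then $\Delta(G,\calP)$ can be approximated to within $\eps$ with $\poly(1/\eps,\log k,\log r)$ queries.
\end{theorem}

\section{A property of labeled graphs}\label{sec:legal}

We first define a property of labeled graphs. The labels are removed in Section~\ref{sec:unlabel}.

The label of a vertex declares it to be a \emph{junk}, \emph{control} or \emph{tree} vertex. Control and tree vertices have a \emph{parity} in $\{0,1\}$. A tree vertex also has a \emph{side} ($A$ or $B$), a \emph{marker} (left or right), a \emph{bit} in $\{0,1\}$ and a \emph{color} in $[8]$. An edge between two tree vertices is a \emph{link}, and $\link(x,y)$ is its indicator.

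Control vertices serve to compare depths. For tree vertices $y,z$ we write
\begin{itemize}
\item $y\equiv z$ if they have equal parities and a common control neighbor;
\item $y\to z$ if they have different parities and a common control neighbor with the parity of $y$.
\end{itemize}

\begin{definition}
A {\sf frame} consists of four {\sf corners}: $\ell<r$ on side $A$ and $\ell'<r'$ on side $B$. The corners $\ell,\ell'$ have left markers, $r,r'$ have right markers, and each of $\ell,r$ is linked to each of $\ell',r'$. The {\sf intervals} of the frame are $[\ell,r]$ on side $A$ and $[\ell',r']$ on side $B$. A tree vertex $z$ is {\sf below} the frame if $\ell\to z$. It is {\sf inside} the frame if, in addition, it lies in the interval on its own side.
\end{definition}

\begin{definition}\label{def:legal}
A labeled graph is {\sf legal} if it obeys the following rules.
\begin{enumerate}
\item[(R1)] Every edge joins a control vertex to a tree vertex, or joins two tree vertices that have opposite sides, equal parities and equal colors.
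\item[(R2)] If tree vertices $y,z$ are linked, or if $y\equiv z$, then they have the same control neighbors. Two control vertices with equal parities and a common neighbor have the same neighbors.
\item[(R3)] Among the control neighbors of a tree vertex, those of the other parity precede those of its own parity.
\item[(R4)] The links form a biclique graph.
\item[(R5)] Let $u<u'$ both be linked to $w$.
 \begin{enumerate}
 \item If $u$ has a right marker, then so does $u'$.
 \item Every $z$ on the side of $u$ with $u<z<u'$ and $z\equiv u$ is linked to $w$.
 \item If $u,u'$ have the same marker, then no $z$ on their side with $u<z<u'$ satisfies $u\to z$.
 \end{enumerate}
\item[(R6)] For every frame the following hold.
 \begin{enumerate}
 \item If two linked vertices are below it, then both or neither are inside it.
 \item The value $\link(x,y)\oplus\bit(x)\oplus\bit(y)$ is the same for all $x$ on side $A$ and $y$ on side $B$ that are inside it.
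 \end{enumerate}
\end{enumerate}
A set of vertices is legal if it induces a legal graph.
\end{definition}

Rule (R6b) is the one that propagates an isomorphism: inside a frame, either equal bits are linked or opposite bits are linked.

\begin{observation}\label{obs:legal}
Induced subgraphs of a legal graph are legal, and every illegal graph has an illegal set of at most $12$ vertices. In a legal graph, the edges between the control vertices of one parity and the tree vertices of one parity form a biclique graph.
\end{observation}

The largest witness is needed for (R6b). It has four corners, four vertices inside the frame, and four control vertices. The last assertion follows from (R2).

\section{Testing legality}\label{sec:test}

This section proves the main supporting lemma.

\begin{lemma}\label{lem:test}
There is an algorithm that makes $\poly(1/\eps)$ queries to a labeled graph $G$ and, if $G$ is $\eps$-far from legal, finds an illegal set with probability at least $9/10$.
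\end{lemma}

Fix parameters $s=\Theta(1/\eps)$ and $t=\Theta(s^3)$, with sufficiently large constants. Sections~\ref{subsec:levels} and~\ref{subsec:cells} define a random process. Section~\ref{subsec:repair} shows that, unless it aborts, it yields a legal graph $G'$. Section~\ref{subsec:local} turns it into an algorithm.

\subsection{Levels and anchors}\label{subsec:levels}

Draw a uniform sample $S$ of $s$ vertices, and abort if $S$ is illegal. Consider the tree vertices of $S$ that have a control neighbor in $S$. By (R2), the relation $\equiv$ of $G[S]$ is an equivalence relation on them. Call its classes \emph{levels}. For two levels, write $i\to j$ if $y\to z$ in $G[S]$ for some $y$ in $i$ and $z$ in $j$.

\begin{claim}
The levels can be numbered $1,\dots,k$, with $k\le s$, so that every arrow has the form $i\to i+1$.
\end{claim}

\begin{proof}
Suppose that $i\to j$ and $i\to j'$ are witnessed by control vertices $c$ and $c'$. These have equal parities and a common neighbor in level $i$, so they have the same neighbors by (R2). Then $j$ and $j'$ have equal parities and share the neighbor $c$, so $j=j'$. The same argument shows that each level receives at most one arrow. By (R3), the witnesses along a directed walk of levels are strictly increasing, so there are no cycles. The arrows therefore form disjoint paths.
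\end{proof}

We now give every vertex $z$ a level $\lambda(z)$ and an \emph{anchor} $\alpha(z)$. The default values are $\lambda(z)=0$ and $\alpha(z)=\bot$. They are replaced in the following cases, provided that $S\cup\{z\}$ is legal.
\begin{itemize}
\item If $z$ is a tree vertex and $z\equiv y$ in $G[S\cup\{z\}]$ for some $y\in S$ of level $i$, then $\lambda(z)=i$.
\item If $z$ is a tree vertex linked to a vertex in a block of the link graph of $G[S]$, then $\alpha(z)$ is that block.
\item If $z$ is a control vertex that has a common neighbor in $S$ with a control vertex of $S$ of the same parity, then $\alpha(z)$ is the first such control vertex.
\end{itemize}
The first two are well defined by (R2) and (R4). The \emph{type} of $z$ consists of its label and its anchor. There are at most $\tau=|\Lambda|(s+1)$ types.

The following facts hold in $G[U]$ for every legal set $U\supseteq S$. The first follows from (R2) and the second from (R4).
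\begin{enumerate}
\item[(F1)] If $\lambda(y)=\lambda(z)\ge1$, then $y\equiv z$ and they have the same control neighbors. If $\lambda(y)\to\lambda(z)$, then $y\to z$. A control vertex $z$ with $\alpha(z)\ne\bot$ has the same neighbors as $\alpha(z)$.
\item[(F2)] Let $x,y$ be tree vertices on opposite sides with $\alpha(x)\neq\bot$. Then they are linked if and only if $\alpha(y)=\alpha(x)$.
\end{enumerate}

\subsection{Cells and frames}\label{subsec:cells}

The process continues in stages $i=0,1,\dots,k$. Stage $i$ produces a collection $\calF_i$ of frames whose corners have level $i$. We set $\calF_{-1}=\emptyset$. We maintain the invariant that, on each side, the intervals of the frames in $\calF_i$ are pairwise disjoint. Stage $i$ has four steps.

\begin{enumerate}
\item Partition the vertices of level $i$ into \emph{cells}. The \emph{inner cell} of $F\in\calF_{i-1}$ consists of the vertices of level $i$ that lie in the interval of $F$ on their own side. All remaining vertices of level $i$ form the \emph{outer cell}.
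\item Draw a uniform sample $T_i$ of $t$ vertices from $[n]$, and put $K_i=S\cup T_0\cup\dots\cup T_i$. Abort if $K_i$ is illegal. For the outer cell $C$, let $R_C=T_i\cap C$.
\item For each $F\in\calF_{i-1}$, draw $t$ uniform vertices from each of its two intervals. Let $R_C$ consist of those that belong to the cell $C$ of $F$, and let $V(F)$ consist of $R_C$ and the corners of $F$. Call $C$ \emph{sound} if $K_i\cup V(F)$ is legal. The outer cell is always sound.
\item For a sound cell $C$, let $H_C$ be the link graph on $R_C$. If $C$ is outer, delete from $H_C$ all links at vertices with anchor $\bot$. If $i\ge1$ and $i\to i+1$, then every block of every $H_C$ that has both markers on both sides contributes a frame to $\calF_i$. Its corners are the first and last vertices of the block on each side. If $i=0$, or if there is no arrow $i\to i+1$, then $\calF_i=\emptyset$.
\end{enumerate}

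By (R5a), the corners in the last step have the required markers. By (F1), in a legal set that contains $S$ and the corners of $F\in\calF_{i-1}$, all vertices of level $i$ are below $F$. Such a vertex is inside $F$ exactly when it belongs to the cell of $F$. Together with (R6b) and (F2), this gives:
\begin{enumerate}
\item[(F3)] In a sound cell $C$, vertices of $R_C$ with the same type have the same neighbors in $H_C$.
\end{enumerate}

\begin{claim}
On each side, the intervals of distinct frames in $\calF_i$ are disjoint.
\end{claim}

\begin{proof}
A frame produced by the cell of $F$ has its intervals within those of $F$. By induction, this settles two frames that come from different inner cells.

Otherwise the two frames come from the same cell, or one comes from the outer cell and the other from the sound cell of some $F$. In each case their corners lie in a legal set, namely $K_i$ or $K_i\cup V(F)$. Suppose that their intervals meet on some side. Then a corner of one frame lies between two corners of the other, and by (R5b) it is linked to a corner of the other. If both frames come from a cell $C$, this joins two distinct blocks of $H_C$. In the remaining case it violates (R6a) for $F$.
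\end{proof}

The \emph{trail} of a tree vertex $z$ is the set of frames in $\bigcup_i\calF_i$ whose interval on the side of $z$ contains $z$. It has at most one frame from each stage. Other vertices have empty trails.

\subsection{The repaired graph}\label{subsec:repair}

Suppose that the process did not abort, and put $K=K_k$. A vertex $z$ in a cell $C$ is \emph{kept} if both of the following hold.
\begin{enumerate}
\item[(K1)] The set $K\cup\{z\}$ is legal, and so is $K\cup V(F)\cup\{z\}$ for every $F$ in the trail of $z$.
\item[(K2)] There are $z^-,z^+\in R_C$ with the type of $z$ such that $z^-\le z\le z^+$.
\end{enumerate}
Note that the cell of a kept vertex is sound.

Define $G'$ as follows. Vertices that are not kept become isolated junk vertices. Kept vertices retain their labels, and have the following edges.
\begin{itemize}
\item A tree vertex $z$ and a control vertex $c$ are adjacent if $\lambda(z)\ge1$, $\alpha(c)\ne\bot$, and $\alpha(c)$ is adjacent in $G[S]$ to the vertices of level $\lambda(z)$.
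\item Two tree vertices $x,y$ are linked if they lie in the same cell $C$ and $x^-y^-$ is an edge of $H_C$.
\end{itemize}
By (F3), any other sampled vertices of $C$ with the same types may be used in place of $x^-$ and $y^-$.

\begin{lemma}\label{lem:repair}
The graph $G'$ is legal.
\end{lemma}

\begin{proof}
The control edges of $G'$ are copied from $G[S]$. The links are copied, cell by cell, from the graphs $H_C$, and linked vertices have equal levels. Hence (R1), (R2) and (R4) hold. Moreover, $y\equiv z$ in $G'$ implies $\lambda(y)=\lambda(z)\ge1$, and $y\to z$ in $G'$ implies $\lambda(y)\to\lambda(z)$.

\paragraph{Rule (R3).}
Let $c,c'$ be control neighbors of $z$ in $G'$, where $c'$ has the parity of $z$ and $c$ does not. By (F1), both $c^+$ and $(c')^-$ are adjacent in $G$ to the vertices of $S$ of level $\lambda(z)$. Since $K$ is legal, $c\le c^+<(c')^-\le c'$.

\paragraph{Rule (R5).}
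Let $u<u'$ be linked to $w$ in $G'$. All three lie in one cell $C$, and the vertices $u^-<(u')^+$ are both linked to $w^-$ in $H_C$. This gives (a).

Now let $z$ be a kept vertex on the side of $u$ with $u<z<u'$. If $C$ is outer, put $U=K\cup\{z\}$. If $C$ is the cell of $F$, then $F$ is in the trail of $z$, and we put $U=K\cup V(F)\cup\{z\}$. In both cases $U$ is legal by (K1). Applying (R5c) in $U$ to $u^-<z<(u')^+$ gives (c).

For (b), suppose that $z\equiv u$ in $G'$. Then $\lambda(z)=\lambda(u)\geq1$, so (R5b) in $U$ shows that $z$ is linked to $w^-$ in $G$. There are two cases.
\begin{itemize}
\item If $C$ is inner, then $z\in C$ because of its position. By (R6b), $z^-$ is also linked to $w^-$.
\item If $C$ is outer, then $z$ cannot lie in the cell of a frame $F'$, since the link $zw^-$ would violate (R6a) in the legal set $K\cup V(F')\cup\{z\}$. Thus $z\in C$. By (F2), $\alpha(z)=\alpha(w^-)\neq\bot$, so $z^-$ is linked to $w^-$ in $H_C$.
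\end{itemize}
In both cases $z$ is linked to $w$ in $G'$.

\paragraph{Rule (R6).}
Consider a frame $(\ell,r,\ell',r')$ of $G'$ with at least one vertex below it. Its corners lie in a sound cell $C$ of some level $i\geq1$ with $i\to i+1$. Their sampled representatives lie in one block of $H_C$, which has both markers on both sides. This block contributes a frame $F\in\calF_i$.

We claim that a vertex $z$ below $(\ell,r,\ell',r')$ in $G'$ is inside it if and only if $z$ belongs to the cell of $F$. By symmetry, let $z$ be on side $A$, and let $[\ell_F,r_F]$ be the interval of $F$ on that side. This interval contains $[\ell^-,r^+]\supseteq[\ell,r]$, which proves one direction.

Conversely, suppose that $\ell_F<z<\ell$. Then $z$ lies between $\ell_F$ and $\ell^+$, which are two left markers of one block of $H_C$. This violates (R5c) in $K\cup\{z\}$ if $C$ is outer, and in $K\cup V(F_0)\cup\{z\}$ if $C$ is the cell of $F_0$. Both are excluded by (K1), since $F_0$ is in the trail of $z$. The case $r<z<r_F$ is symmetric, and the claim follows.

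Now (R6a) holds because links of $G'$ stay within cells. Rule (R6b) holds because it holds for the sampled vertices of the cell of $F$, from which the bits and links are copied.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}\label{subsec:local}

\paragraph{One round of the algorithm.}
Choose independent uniform vertices $x,y$. Run only the part of the process that is needed to find their trails and the sets $V(F)$ along them. The sample of a frame is drawn when it is first needed, and is then stored.

The trail of a vertex $z$ is found stage by stage. A frame of $\calF_i$ in this trail comes either from the outer cell or from the cell of the frame of $\calF_{i-1}$ in the trail. To find the frames that come from the outer cell, we decide which vertices of $T_i$ are outer, by finding their trails through stage $i-1$.

In total we follow $O(st)$ trails. Each has at most $s$ frames, and each frame needs $O(t)$ vertices. Let $W$ be the set of all vertices seen, including $K$, $x$ and $y$. We query all labels and pairs in $W$, which takes $O(s^4t^4)$ queries. The round \emph{succeeds} if $W$ is illegal. In particular, it succeeds if the process aborts. Let $\rho$ be its success probability.

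\paragraph{Two unlikely events.}
Let $E_1$ be the event that the process does not abort and (K2) fails for $x$ or for $y$. Condition on everything before stage $i$, which determines the cells of that stage. By Claim~\ref{clm:bracket}, the probability that $x$ is in the outer cell and fails (K2) is at most $2\tau/t$. For the inner cells, apply the claim to each interval $I$ of a frame and multiply by $|I|/n$. The intervals on each side are disjoint, so the inner cells contribute at most $4\tau/t$. Summing over the stages gives $\Pr[E_1]=O(s^2/t)$.

Let $E_2$ be the event of Claim~\ref{clm:cycle} for at least one of five bipartite graphs: the graph of edges between the two sides, and the four graphs between the control vertices of a given parity and the tree vertices of a given parity. Then $\Pr[E_2]=O(1/s)$.

\paragraph{The repair rarely changes anything.}
Suppose that $W$ is legal and that neither $E_1$ nor $E_2$ occurs. Then $x$ and $y$ are kept. We show that $G$ and $G'$ agree on the pair $xy$. By (R1), there are two cases to consider.

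Let $x$ be a tree vertex and $y$ a control vertex, or the reverse, which is symmetric. If $\lambda(x)\ge1$ and $\alpha(y)\ne\bot$, the graphs agree by (F1). Otherwise the pair is not an edge of $G'$. It is not an edge of $G$ either, since the walk provided by the failure of $E_2$ would give $\lambda(x)\ge1$ and $\alpha(y)\neq\bot$.

Let $x,y$ be tree vertices. If they are linked in $G'$, then they are linked in $G$, by (R6b) for an inner cell and by (F2) for an outer cell. Suppose that they are linked in $G$. Then they have the same level by (R1) and (R2), and they lie in the same cell by (R6a). If this cell is inner, they are linked in $G'$ by (R6b). If it is outer, the failure of $E_2$ gives $\alpha(x)=\alpha(y)\ne\bot$, and they are linked in $G'$ by (F2).

\paragraph{Conclusion.}
Let $G$ be $\eps$-far from legal. Whenever the process does not abort, Lemma~\ref{lem:repair} shows that $G'$ is at distance at least $\eps$ from $G$. Then, with probability at least $\eps/2$ over $x$ and $y$, the graphs differ on the label of $x$ or on the pair $xy$. The process aborts with probability at most $\rho$. Hence
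\[
(1-\rho)\frac{\eps}{2}\;\le\;\rho+O\!\left(\frac1s+\frac{s^2}{t}\right)\;\le\;\rho+\frac\eps8 ,
\]
and so $\rho\ge\eps/4$. Running $O(1/\eps)$ independent rounds proves the lemma. \qed

\section{Removing the labels}\label{sec:unlabel}

In this section we define $\calP$ and prove Item~\ref{it:test} of Theorem~\ref{thm:main}.

Let $Z$ be a bipartite graph with parts $X,Y$ of size $h$. Give each $a\in X\cup Y\cup\Lambda$ a \emph{code} $N_a\subseteq X\cup Y$, where for $a\in X\cup Y$ the code is the neighborhood of $a$ in $Z$. A \emph{copy} of $Z$ in a graph $G$ is an injection $\psi:X\cup Y\to V(G)$ such that, for all $i\in X$ and $j\in Y$, the pair $\psi(i)\psi(j)$ is an edge exactly when $ij$ is. The order, and the pairs within each part, are unrestricted.

\begin{definition}\label{def:enc}
An ordered graph $G$ is an {\sf encoding} if there is a map $\varphi:V(G)\to X\cup Y\cup\Lambda$ with the two properties below. Vertices mapped to $X\cup Y$ are {\sf header} vertices, and the others form the {\sf body}.
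\begin{enumerate}
\item A header vertex $w$ is adjacent to a vertex $v\ne w$ exactly when $\varphi(w)\in N_{\varphi(v)}$.
\item The body, labeled by $\varphi$, is legal.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:rigid}
There are $h$, $Z$ and pairwise distinct codes such that the following holds. If $G$ is an encoding with map $\varphi$, and $\psi$ is a copy of $Z$ in $G$, then $\varphi(\psi(i))=i$ for all $i\in X\cup Y$.
\end{lemma}

The proof is in Appendix~\ref{app:rigid}. We fix this choice and define
\[
\calP=\{G:\ G\text{ has no copy of }Z,\text{ or }G\text{ is an encoding}\}.
\]
This property is hereditary.

A copy $\psi$ in an arbitrary graph $G$ defines a partial map $\varphi_\psi$. It sends $\psi(i)$ to $i$. It sends any other vertex $v$ to the element whose code is $\{i: v\text{ is adjacent to }\psi(i)\}$, if there is one. By Lemma~\ref{lem:rigid}, $\varphi_\psi$ is the only map that can make $G$, or any induced subgraph containing the copy, an encoding.

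Call a pair of vertices \emph{faulty} if $\varphi_\psi$ is undefined on one of them, or if the pair violates the first condition of Definition~\ref{def:enc}. Let $G_\psi$ be the labeled graph on $[n]$ in which the vertices mapped into $\Lambda$ keep their labels and mutual edges, and all other vertices become isolated junk.

\begin{lemma}
$\calP$ is defined by a finite family $\calH$ of forbidden induced ordered subgraphs.
\end{lemma}

\begin{proof}
If $G\notin\calP$, then it has a copy $\psi$, and there is either a faulty pair or an illegal set of at most $12$ vertices in $G_\psi$. The copy together with this pair or set induces a graph outside $\calP$. So we may take $\calH$ to be all ordered graphs outside $\calP$ with at most $2h+12$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Item~\ref{it:test}]
The tester looks for a copy of $Z$ in a random set of $\poly(1/\eps)$ vertices, and accepts if there is none. If it finds a copy $\psi$, it samples $O(1/\eps)$ pairs and runs the algorithm of Lemma~\ref{lem:test} on $G_\psi$ with parameter $\eps/2$. Each query to $G_\psi$ costs $O(h)$ queries to $G$. The tester rejects if it sees a faulty pair or an illegal set. In either case $G\notin\calP$, so the error is one-sided.

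Let $\Delta(G,\calP)>\eps$. Then $G$ is $\eps$-far from having no copy of $Z$. Having no copy means having no induced subgraph obtained from $Z$ by adding edges within its parts. This finite family contains a bipartite, a co-bipartite and a split graph. By Theorem~\ref{thm:GS}, the tester finds a copy $\psi$ with probability at least $9/10$.

Suppose that there are at most $\eps n^2/2$ faulty pairs, and that $G_\psi$ is within distance $\eps/2$ of a legal graph $G''$. Form an encoding by keeping the header labels of $\varphi_\psi$, and giving all other vertices their labels and mutual edges from $G''$. Every pair on which this encoding differs from $G$ is faulty, or differs between $G_\psi$ and $G''$, or contains a vertex whose label differs between $G_\psi$ and $G''$. There are at most $\eps n^2$ such pairs, a contradiction.

Hence either there are many faulty pairs, or $G_\psi$ is $(\eps/2)$-far from legal. In both cases the tester then rejects with probability at least $9/10$.
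\end{proof}

\section{The lower bounds}\label{sec:lower}

In this section we prove Items~\ref{it:tol} and~\ref{it:nonad} of Theorem~\ref{thm:main}. Let $L$ be a large even integer, let $N=2^L$, and let $n\ge(2h+9)LN$.

\subsection{The instances}

Let $w$ be the largest multiple of $N$ with $(2hL+5L+4)w\le n$. Then $n\le C_0Lw$ for $C_0=4h+18$. We divide $[n]$ into the following intervals, and label any remaining vertices as junk.
\begin{itemize}
\item For each element of $X\cup Y$, there is a header interval of size $Lw$.
\item For $j=0,\dots,L-1$, in this order, there is a control interval of size $w$ and parity $j\bmod 2$.
\item On each side there is a complete binary tree of depth $L$, whose nodes are binary strings. A node $u$ of depth $j$ has an interval of left markers and an interval of right markers, each of size $w2^{-j}$. The subtrees of $u0$ and $u1$ are placed between these two intervals.
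\end{itemize}
The vertices of a node of depth $j$ have parity $j\bmod2$. Their bit is the last digit of the node, and is $0$ for the root. Internal nodes have color $1$. The leaves are colored by functions $\chi_A,\chi_B:\{0,1\}^L\to[8]$.

Control interval $j$ is joined to all tree vertices of depths $j$ and $j+1$. Edges at header vertices follow Definition~\ref{def:enc}. It remains to choose the links and the colors.

A choice of $\sigma(u)\in\{0,1\}$ for every internal node defines a tree isomorphism $\pi$ from side $A$ to side $B$. It maps root to root, and $\pi(ua)=\pi(u)\,(a\oplus\sigma(u))$. To \emph{link} $u$ means to join all vertices of $u$ to all vertices of $\pi(u)$. We choose $\sigma$ and $\chi_A$ uniformly and independently, and define three random graphs.
\begin{itemize}
\item In $G^+$, all nodes are linked, and $\chi_B(\pi(u))=\chi_A(u)$ for every leaf $u$.
\item $G^-$ has the same colors as $G^+$, but only the nodes of depth at most $L/2$ are linked.
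\item $G^0$ has the same links as $G^-$, but $\chi_B$ is uniform and independent of everything else.
\end{itemize}

\begin{claim}\label{clm:yes}
Always $G^+\in\calP$ and $\Delta(G^-,\calP)\le2^{-L/2}$.
\end{claim}

\begin{proof}
In the body of $G^+$, the relation $\equiv$ means equal depth, and $\to$ means that the depth increases by one. The blocks of the link graph are the pairs $(u,\pi(u))$. Rules (R1)--(R5) follow directly from the layout.

A frame has its corners in $u$ and $\pi(u)$ for some node $u$. The vertices inside it are those of the children of these two nodes. This gives (R6a), and the value in (R6b) is always $1\oplus\sigma(u)$. So $G^+$ is an encoding.

There are $4w^22^{-j}$ links at depth $j$. Thus $G^-$ and $G^+$ differ on at most $4w^22^{-L/2}\le n^22^{-L/2}$ pairs.
\end{proof}

\subsection{Independent colors are far from the property}

\begin{lemma}\label{lem:no}
With probability at least $1-2^{-N/4}$, we have $\Delta(G^0,\calP)>1/(2C_0L)^2$.
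\end{lemma}

\begin{proof}
Suppose that $G'\in\calP$ differs from $G^0$ on at most $w^2/4$ pairs. We show that some tree isomorphism then preserves the colors of at least $3N/4$ leaves. There are fewer than $2^N$ isomorphisms and at most $2^N$ sets of leaves. So this happens with probability at most $2^{2N}8^{-3N/4}=2^{-N/4}$. Since $w/n\ge1/(C_0L)$, the lemma follows.

Choose a uniform representative from every interval. If two representatives come from intervals of sizes $a$ and $b$, give their pair the weight $ab/w^2$. The expected total weight of the changed pairs is at most $1/4$. Fix a choice for which it is at most $1/4$.

No pair of representatives from intervals of size at least $w$ is changed. This covers the header intervals, the control intervals and the two roots. Call a node \emph{damaged} if one of its two representatives is in a changed pair with a header or control representative. Such a pair has weight at least $2^{-j}$ if the node has depth $j$. Hence the two trees together have at most $N/4$ leaves that are damaged or have a damaged ancestor.

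The header representatives form a copy of $Z$ in $G'$, so $G'$ is an encoding. By Lemma~\ref{lem:rigid} and the distinctness of the codes, the control representatives and the representatives of undamaged nodes have their original labels in $G'$. Also, the relation $\to$ holds between representatives of undamaged nodes at consecutive depths.

Call a node $u$ on side $A$ and a node $v$ on side $B$ of the same depth \emph{matched} if both are undamaged and their four representatives form a frame in $G'$. The roots are matched. If $u$ and $v$ are matched internal nodes, then the representatives of their undamaged children are inside this frame. By (R6b), there is $\sigma'\in\{0,1\}$ such that, for both values of $a$, the nodes $ua$ and $v(a\oplus\sigma')$ are matched whenever both are undamaged.

Define an isomorphism $\pi'$ from the root down, using $\sigma'$ at matched pairs and an arbitrary value elsewhere. A leaf $u$ is matched to $\pi'(u)$ unless one of these two leaves is damaged or has a damaged ancestor. Thus at least $3N/4$ leaves are matched to their images. By (R1), matched leaves have equal colors.
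\end{proof}

\subsection{The instances are hard to distinguish}

\begin{lemma}\label{lem:indist}
An algorithm with $q$ queries distinguishes $G^-$ from $G^0$ with advantage at most $q^22^{-L/2}$. A non-adaptive algorithm with $q$ queries distinguishes $G^+$ from $G^0$ with advantage at most $2q^22^{-L/2}$.
\end{lemma}

\begin{proof}
We may assume that the algorithm is deterministic. Condition on $\sigma$ at depths less than $L/2$. This fixes all links of $G^-$ and $G^0$. The answer to a query now depends on the color of at most one leaf, and we reveal this color to the algorithm.

Consider a transcript that reveals the colors of $q'\le q$ distinct leaves. Its probability under $G^0$ is $8^{-q'}$. For any leaves $u$ and $v$, the conditional probability that $\pi(u)=v$ is at most $2^{-L/2}$. So with probability at least $1-q^22^{-L/2}$, the isomorphism $\pi$ maps no leaf of the transcript to another. For every such $\pi$, the colors of these leaves in $G^-$ are independent and uniform. The transcript therefore has probability at least $(1-q^22^{-L/2})8^{-q'}$ under $G^-$. This proves the first assertion.

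Without conditioning, a fixed pair of vertices at depth $j$ is linked in $G^+$ with probability at most $2^{-j}$. Hence $q$ fixed queries receive different answers in $G^+$ and $G^-$ with probability at most $q2^{-L/2}$. The second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Items~\ref{it:tol} and~\ref{it:nonad}]
Let $L$ be the largest even integer with $1/(2C_0L)^2\ge\eps$. Then $L=\Theta(1/\sqrt\eps)$, and for small $\eps$ every $n\ge2^{1/\sqrt\eps}$ is large enough for the construction. Take $c$ small enough that $2^{c/\sqrt\eps}\le2^{L/4}/3$.

By Claim~\ref{clm:yes} and Lemma~\ref{lem:no}, an algorithm as in Item~\ref{it:tol} distinguishes $G^-$ from $G^0$ with advantage at least $1/3-2^{-N/4}\ge1/4$. Likewise, a tester distinguishes $G^+$ from $G^0$ with advantage at least $1/4$. In both cases Lemma~\ref{lem:indist} gives $q\ge2^{L/4}/3$.
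\end{proof}

\section{General hereditary properties}\label{sec:arb}

In this section we prove Theorem~\ref{thm:arb}. We place a string property in the style of~\cite{FF} between consecutive members of a decreasing chain of hereditary properties.

For $L\ge5$, let $\calC_L$ consist of the blow-ups of cycles of length at least $L$, with any vertex order. These properties are hereditary, and $\calC_{L+1}\subseteq\calC_L$.

\begin{claim}\label{clm:chain}
The distance to $\calC_L$ can be approximated with $\poly(1/\eps)$ queries, where the polynomial does not depend on $L$.
\end{claim}

\begin{proof}
Consider a blow-up of a cycle of length greater than $8/\eps$. Delete all edges at parts of size less than $\eps n/8$. This deletes at most $\eps n^2/4$ edges. At most $8/\eps$ parts are larger, so the result is a blow-up of the path on $2\lfloor8/\eps\rfloor+1$ vertices. Every blow-up of a path belongs to $\calC_L$. Now apply Theorem~\ref{thm:FR} to this path and to the cycles of lengths between $L$ and $8/\eps$.
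\end{proof}

\paragraph{The strings.}
Put $\delta_L=1/(20(L+1)^2)$, and choose a large $m=m_L>20f(\delta_{L+1}/4)$. By the Gilbert--Varshamov bound applied to the dual code, there are $d\le m/2$ and $g_1,\dots,g_m\in\mathbb F_2^d$ such that any at most $m/10$ coordinates of a uniform codeword $(\langle a,g_i\rangle)_{i\le m}$ are independent and uniform. Since the binary entropy of $1/10$ is less than $1/2$, a uniform string of length $m$ differs from every codeword in at least $m/10$ places with probability at least $0.99$.

Call a string of length $M=Rm+2^d$ \emph{valid} if, for some $a\in\mathbb F_2^d$, it consists of $R$ copies of the codeword of $a$, followed by the table of the function $p(\xi)=\langle a,\xi\rangle$. We choose $R=R_L$ so large that $2^d/M\le\delta_L/4$ and the numbers $n_L=(L+1)M$ increase with $L$.

Validity can be tested with $O(1/\eps)$ queries. First apply the linearity test~\cite{BLR} to the table $p$, with proximity $\min\{\eps/2,1/10\}$. Then compare $O(1/\eps)$ random positions in the first part with $p(\xi)+p(\xi+g_i)$, where $i$ is the corresponding coordinate and $\xi$ is a fresh uniform vector. If $p$ is this close to a linear function and the string is $\eps$-far from valid, each comparison fails with probability at least $(\eps/2)(4/5)$.

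\paragraph{The property.}
For $z\in\{0,1\}^M$, let $G_z$ be the following blow-up of the $L$-cycle on $n_L$ vertices. It starts with intervals $V_1,\dots,V_L$ of size $M$, one in each part. The $i$-th of the last $M$ vertices joins the part of $V_1$ if $z_i=0$, and the part of $V_2$ otherwise. Let $\calQ_L=\{G_z: z\text{ is valid}\}\subseteq\calC_L$.

For a given $n$, let $L\geq5$ be minimal with $n\le n_L$. The $n$-vertex members of our property are those of $\calC_L$ if $n<n_L$, and those of $\calC_{L+1}\cup\calQ_L$ if $n=n_L$. The property is hereditary, because its $n$-vertex members belong to $\calC_L$ and it contains all smaller members of $\calC_L$.

\paragraph{The tester.}
By Claim~\ref{clm:chain}, it remains to test $\calQ_L$. A union of two properties is then tested by accepting if either amplified tester accepts.

Define a string $z$ by the adjacencies between the last $M$ vertices of $G$ and the first vertex of $V_3$. Compare $G$ with $G_z$ on $O(1/\eps)$ random pairs, and test the validity of $z$ with parameter $\eps/2$. Members of $\calQ_L$ pass both tests. If $G$ is $\eps$-far from $\calQ_L$, then either $G$ is $(\eps/2)$-far from $G_z$, or $z$ is $(\eps/2)$-far from valid.

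\paragraph{The lower bound.}
Let $\delta_{L+1}/4<\eps\le\delta_L/4$, and let $z$ consist of $R$ copies of a string $y$ followed by $2^d$ zeros. If $y$ is a codeword, then $G_z$ is within distance $\delta_L/4$ of $\calQ_L$.

If $y$ is uniform, then with probability at least $0.99$ the string $z$ differs from every valid string in at least $Rm/10\ge M/20$ places. Each such place accounts for $M$ pairs meeting $V_3$, so $\Delta(G_z,\calQ_L)\ge\delta_L$. Moreover, after fewer than $M^2$ changes, some transversal of $V_1,\dots,V_L$ still induces an $L$-cycle, and no member of $\calC_{L+1}$ contains one. Hence $\Delta(G_z,\calC_{L+1})\ge\delta_L$ as well.

A distance-approximation algorithm with parameter $\eps$ therefore distinguishes a uniform codeword $y$ from a uniform string $y$. Each query depends on at most two coordinates of $y$, so with at most $m/20$ queries the answers have the same distribution in both cases. The algorithm must make more than $m/20>f(\eps)$ queries. This proves Theorem~\ref{thm:arb}. \qed

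\appendix
\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

We first bound the number of neighborhoods that an encoding can induce on a set $D$ of $m$ body vertices. Between any two label classes of the body, the edges form a biclique graph, and there are no edges within a class. So the body vertices outside $D$ induce at most $|\Lambda|(m+1)^{|\Lambda|}$ neighborhoods on $D$. A header vertex is adjacent to all or none of each label class, so header vertices induce at most $2^{|\Lambda|}$ more. Fix $m$ so that the total is less than $2^m$.

Choose $Z$ uniformly at random, and choose the codes $N_a$ for $a\in\Lambda$ uniformly and independently. We claim that for large $h$ the following hold with probability $1-o(1)$.
\begin{enumerate}
\item[(Z1)] On every set of $m$ vertices in one part of $Z$, the other part induces all $2^m$ neighborhoods.
\item[(Z2)] All codes are distinct. For $i\in X$ and $a\neq i$, the codes $N_i$ and $N_a$ differ on at least $h/3$ elements of $Y$. The same holds with $X$ and $Y$ exchanged.
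\item[(Z3)] Let $X'\subseteq X$ and $Y'\subseteq Y$ each have more than $h-m$ elements. Let $g:X'\cup Y'\to X\cup Y$ be injective on each of $X'$ and $Y'$. Suppose that, for all $i\in X'$ and $j\in Y'$, the pair $g(i)g(j)$ is an edge of $Z$ exactly when $ij$ is. Then $g$ moves fewer than $h/5$ elements of each of $X'$ and $Y'$.
\end{enumerate}

The first two follow from union bounds and Chernoff's inequality. For (Z3), fix a map $g$ that moves at least $h/5$ elements of $X'$; the case of $Y'$ is symmetric. Consider the pairs $(i,j)$ in which $i\in X'$ is moved and $j\in Y'\setminus\{g(i)\}$. There are $\Omega(h^2)$ of them. Each requires that the random indicator of $ij$ be zero, or that it equal the indicator of a different pair in $X\times Y$. Each indicator appears in at most three of these requirements, by the injectivity of $g$ on $X'$ and on $Y'$. So $\Omega(h^2)$ of the requirements involve disjoint sets of indicators, and they all hold with probability $2^{-\Omega(h^2)}$. There are at most $(2h+1)^{2h}$ partial maps $g$, which proves the claim.

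Fix an outcome satisfying (Z1)--(Z3). Let $\psi$ be a copy of $Z$ in an encoding with map $\varphi$. By (Z1) and the choice of $m$, fewer than $m$ vertices of $\psi(X)$ lie in the body, and the same holds for $\psi(Y)$. Let $X'$ and $Y'$ be the elements that $\psi$ maps to header vertices, and let $g=\varphi\circ\psi$ on $X'\cup Y'$.

Header vertices with equal labels have the same adjacencies to all other vertices. Hence (Z2) shows that $g$ is injective on $X'$ and on $Y'$. By (Z3), it fixes at least $h-m-h/5\ge3h/4$ elements of each part.

Finally, let $i\in X$ and $a=\varphi(\psi(i))$. For every $j\in Y$ fixed by $g$, the pair $\psi(i)\psi(j)$ is an edge exactly when $j\in N_i$, and also exactly when $j\in N_a$. So $N_i$ and $N_a$ differ on at most $h/4$ elements of $Y$, and (Z2) gives $a=i$. The argument for $i\in Y$ is the same. \qed

\end{document}
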